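\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\taum}{\tau_{\mathrm{m}}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}

\title{An asymptotically exact finite-size neuronal population equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite networks of spiking neurons with refractoriness are often modeled by a heuristic stochastic integral equation for the population spike train. We show that this equation does not have the correct Gaussian fluctuations, and we give a new equation which is asymptotically exact at the resolution of single spikes. It is closed, is driven by one Poisson noise and conserves the neuronal mass. For $N$ leaky integrate-and-fire (LIF) neurons with escape noise and arbitrary coupling strength, the relative entropy between the spike trains of the network and of the equation on $[0,T]$ is at most $CT/N$, for all $T$. The two can therefore be coupled so that all their spikes coincide up to times $o(N)$. They also have the same large deviations. The proof uses stable polynomials to compare the optimal filter of the network with a matrix scaling problem. We also give a simulation algorithm with an error bound, whose cost per time step is polylogarithmic in $N$.
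\end{abstract}

\section{Introduction}

A neuronal population equation is a rule which produces the future activity of a population from its past activity, without reference to individual neurons. For infinitely many neurons of renewal type, this rule is the integral equation of \cite{WilCow72,Ger00}, and it is exact \cite{DemGal15,FouLoe16}. Populations in cortical circuits are finite, however. Their fluctuations shape the spectrum of the activity and cause transitions between metastable states \cite{SchDeg17}.

Without refractoriness, the summed spike train of a finite population obeys a closed equation \cite{DitLoe17}. With refractoriness, the summed spike train does not reveal which neurons have fired, and so it does not determine the state of the network. One can add noise to the hidden state, which leads to stochastic field equations \cite{Che17,DumPay17}, or model its effect by a colored noise \cite{DegSch14,VinBen23}. These descriptions are aimed at Gaussian fluctuations, and they do not give the intensity of the spike train as a function of its own past.

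Schwalger, Deger and Gerstner \cite{SchDeg17} proposed such an intensity on heuristic grounds. Their equation performs well in simulations and is used for statistical inference \cite{RenLon20,WanSch22}. Schmutz, L\"ocherbach and Schwalger \cite{SchLoe23} proved that a simplified version is well-posed and stable. They describe the state of the subject as a trade-off between accuracy and usability. To our knowledge, no closed intensity-based equation with general refractoriness has been proved to reproduce the finite-size fluctuations of the network, whether small or large.

In this work we construct such an equation. We first recall the network and the existing equations, and then state the new equation and our results.

\subsection{Neuronal population equations}

Our main example is a network of $N\ge2$ LIF neurons with escape noise,
\begin{equation}\label{eq:LIF}
dU^i_t=\frac{\mu_t-U^i_t}{\taum}\,dt-U^i_{t^-}\,dZ^i_t+\frac JN\sum_{j\ne i}dZ^j_t,\qquad i=1,\dots,N.
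\end{equation}
The counting process $Z^i$ has intensity $f(U^i_{t^-})$, and the $U^i_0$ are i.i.d.\ with law $\nu_0$. The \emph{population spike train} is
\[
Z_t=1+\frac1N\sum_{i=1}^NZ^i_t\quad(t\ge0),\qquad Z_{0^-}=0 .
\]
The unit atom of $dZ$ at $0$ expresses the convention that a neuron which has not yet fired has last spike time $0$. A \emph{history} is a path of this form with finitely many jumps, each of size $1/N$, in every interval $]0,t]$. We write $\F_t=\sigma(Z_s,s\le t)$.

Between its spikes, a neuron follows the flow
\[
\Phi_{s,t}(u)=ue^{-(t-s)/\taum}+\int_s^te^{-(t-r)/\taum}\frac{\mu_r}{\taum}\,dr+J\int_{]s,t]}e^{-(t-r)/\taum}\,dZ_r .
\]
If its last spike time is $s>0$, its hazard rate is $\lambda(t|s)=f(\Phi_{s,t}(0))$.\footnote{If the term $j=i$ is kept in Eq.~\eqref{eq:LIF}, as in \cite{SchLoe23}, the reset value is $J/N$. Everything below then holds with $\Phi_{s,t}(J/N)$ in place of $\Phi_{s,t}(0)$, taking $R_0\ge|J|$ in Assumption~\ref{as:LIF}.} For $s=0$ we integrate out the initial potential: $\lambda(t|0)$ is the mean of $f(\Phi_{0,t}(u))$ under the probability measure proportional to $\exp(-\int_0^tf(\Phi_{0,r}(u))dr)\,\nu_0(du)$.

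More generally, a \emph{renewal network} is specified by a measurable hazard rate $\lambda(t|s)$ which is c\`adl\`ag in $t$ and may depend in any way on $(Z_r)_{r\le t}$. Given the past spikes of all $N$ neurons, a neuron with last spike time $s$ fires with intensity $\lambda(t^-|s)$. The survival function is
\[
S(t|s)=\exp\Big(-\int_s^t\lambda(r|s)\,dr\Big).
\]
The dependence of $\lambda$ and $S$ on the history is left implicit.

For $N=\infty$, the measure $dZ_t$ is replaced by $d\bar z_t=\delta_0(dt)+A(t)dt$, where
\begin{equation}\label{eq:macro}
A(t)=\int_{[0,t]}\lambda(t|s)S(t|s)\,d\bar z_s,\qquad \int_{[0,t]}S(t|s)\,d\bar z_s=1 .
\end{equation}
The second identity is the conservation of neuronal mass. It fails when $\bar z$ is replaced by a noisy path. The model of \cite{SchDeg17}, in the form given in \cite[Sec.~4]{SchLoe23}, feeds the mass defect back into the rate. It lets $Z$ jump by $1/N$ with intensity $N\widetilde A_{t^-}$, where
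\begin{subequations}\label{eq:SDG}
\begin{align}
\widetilde A_t&=\Big[\int_{[0,t]}\lambda(t|s)S(t|s)\,dZ_s+\Lambda^Z_t\Big(1-\int_{[0,t]}S(t|s)\,dZ_s\Big)\Big]_+,\label{eq:SDGa}\\
\Lambda^Z_t&=\frac{\int_{[0,t]}\lambda(t|s)\{1-S(t|s)\}S(t|s)\,dZ_s}{\int_{[0,t]}\{1-S(t|s)\}S(t|s)\,dZ_s}.\label{eq:SDGb}
\end{align}
\end{subequations}
The stability theorem of \cite{SchLoe23} concerns the version in which $\Lambda^Z_t$ is a positive constant.

\subsection{A new finite-size integral equation}

Consider the table whose entry at $(s,r)$ is $\lambda(r^-|s)S(r|s)$, the weight of an interspike interval from $s$ to $r$. Give it one extra column, $S(t|s)$, for the intervals that are still open at time $t$. In the network, every spike closes exactly one interval and opens exactly one. We rescale the rows and columns of the table so that both constraints hold at every past spike. This gives the equation
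\begin{subequations}\label{eq:new}
\begin{align}
Z_t&=1+\frac1N\int_{]0,t]\times\R_+}\1_{z\le N\bar A_{s^-}}\,\pi(ds,dz),\label{eq:newZ}\\
\bar A_t&=\int_{[0,t]}\frac{\lambda(t|s)S(t|s)}{\phi_t(s)}\,dZ_s.\label{eq:newA}
\end{align}
Here $\pi$ is a Poisson random measure with Lebesgue intensity, and $(\phi_t,B_t)$ is the positive solution, on the atoms of $dZ$, of
\begin{align}
\phi_t(s)&=S(t|s)+\int_{]s,t]}\frac{\lambda(r^-|s)S(r|s)}{B_t(r)}\,dZ_r,&&0\le s\le t,\label{eq:newphi}\\
B_t(r)&=\int_{[0,r[}\frac{\lambda(r^-|s)S(r|s)}{\phi_t(s)}\,dZ_s,&&0<r\le t.\label{eq:newB}
\end{align}
\end{subequations}
The size $N$ appears only in Eq.~\eqref{eq:newZ}, and there is no free parameter. If $Z$ is replaced by $\bar z$, then $\phi_t\equiv1$ and $B_t=A$ solve Eqs.~\eqref{eq:newphi}--\eqref{eq:newB}, and Eq.~\eqref{eq:newA} becomes Eq.~\eqref{eq:macro}. We shall see that, for every history,
\[
\rho_t(ds):=\frac{S(t|s)}{\phi_t(s)}\,dZ_s
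\]
is a probability measure on $[0,t]$. Thus the neuronal mass is conserved exactly.

\subsection{Assumptions and main results}

The following assumption is in force everywhere except in the Appendix.

\begin{assumption}\label{as:bounds}
There are constants such that $0<\lmin\le\lambda(t|s)\le\lmax<\infty$.
\end{assumption}

In the network, let $\rho^*_t$ be the conditional law, given $\F_t$, of the last spike time of a fixed neuron. Lemma~\ref{lem:filter} gives a formula for $\rho_t^*$ which makes sense for every history, and we use that version. The exact $\F_t$-intensity of $NZ$ is $NA^*_{t^-}$, where $A^*_t=\int\lambda(t|s)\rho^*_t(ds)$ \cite[Ch.~II]{Bre81}.

To measure how much the last spike time matters, we put, for $0\le t'\le t$,
\begin{equation}\label{eq:kappa}
\kappa_{t',t}=\Big(\frac{\lmax}{\lmin}\Big)^2\exp\Big(\sup_{t'\le r\le t}\ \sup_{s,s'\le r}\int_r^t|\lambda(v|s)-\lambda(v|s')|\,dv\Big).
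\end{equation}

\begin{theorem}[Path-wise accuracy]\label{thm:path}
For every renewal network, every $N\ge2$, every history and every $t\ge0$,
\[
\|\rho_t-\rho^*_t\|\le\frac{2(\kappa_{0,t}-1)}N,\qquad
|\bar A_t-A^*_t|\le\frac{(\lmax-\lmin)(\kappa_{0,t}-1)}N,
\]
where $\|\nu\|$ denotes the total mass of $|\nu|$.
\end{theorem}

If the effect of a spike on the later hazard is integrable, then $\kappa_{0,t}$ is bounded uniformly in time and in the history. An example is the spike response model $\lambda(t|s)=f(h_t+\eta(t-s))$ with $f$ Lipschitz, $\eta\in L^1$ and any history-dependent input $h$. In that case the equation misplaces only a bounded number of neurons, however large $N$ is and however long or unlikely the history. For LIF neurons, $\kappa_{t',t}$ is controlled by the filtered activity
\[
Y_t=\int_{]0,t]}e^{-(t-s)/\taum}\,dZ_s .
\]

\begin{assumption}\label{as:LIF}
The network is given by Eq.~\eqref{eq:LIF}, where $f:\R\to[\lmin,\lmax]$ is Lipschitz. For some $R_0$, we have $\sup_t|\mu_t|\le R_0$ and $\nu_0([-R_0,R_0])=1$.
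\end{assumption}

The conditions on $f$ and $\mu$ are weaker than those of \cite{SchLoe23}. The coupling $J\in\R$ is arbitrary, and nothing is assumed about the macroscopic dynamics, which may oscillate or have several attractors.

Let $P$ and $Q$ be the laws of $Z$ in the network and in Eq.~\eqref{eq:new}. Let $P_T$ and $Q_T$ be their restrictions to $\F_T$, and let $L_T=\log(dP_T/dQ_T)$. The relative entropy is $H(P_T|Q_T)=\E_P[L_T]$. Under Assumption~\ref{as:LIF}, constants depend only on $f$, $J$, $\taum$, $R_0$ and any parameter shown as a subscript.

\begin{theorem}[Asymptotic exactness]\label{thm:main}
Grant Assumption~\ref{as:LIF}.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, for all $N\ge2$ and $T\ge0$,
\[
H(P_T|Q_T)\le \frac{CT}{N}.
\]
In particular, the network and Eq.~\eqref{eq:new} can be coupled so that their population spike trains are identical on $[0,T]$ with probability at least $1-\sqrt{CT/(2N)}$.
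\item[(ii)] For every $R$ there is a constant $C_R$ such that, for all $N\ge2$, all $t\le T$ and every history with $\sup_{[0,T]}Y\le R$, we have $|L_T-L_t|\le C_R(1+T-t)$.
\item[(iii)] Let $T_N=o(N)$, and let $\mathcal E_N\in\F_{T_N}$ be any events. Then $N^{-1}\log P(\mathcal E_N)$ and $N^{-1}\log Q(\mathcal E_N)$ have the same upper limit and the same lower limit in $[-\infty,0]$.
\end{enumerate}
\end{theorem}

By (i), no statistical test can reliably distinguish the equation from the network on a record of $o(N^2)$ consecutive spikes from time $0$. By (ii), the log-likelihood of a record, which is a sum over about $NT$ spikes, is correct up to $O(1+T)$ even when the record is atypical for the model. By (iii), the equation gives the correct exponential cost to rare events, such as a transition between attractors within a given time.

The heuristic equation does not have property (i), even for uncoupled neurons. The discrepancy is already visible in the central limit theorem.

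\begin{theorem}\label{thm:SDG}
Let $\lambda(t|s)=\ell(t-s)$, where $\ell$ is deterministic, Lipschitz and not constant on $[0,T]$. Let $\G$ be the Gaussian limit of $\sqrt N(Z-\bar z)$ in $D([0,T])$ for the network. Let $\widetilde Z$ solve Eq.~\eqref{eq:SDG}, or its version with a constant $\Lambda\ge0$. Then no subsequence of $\sqrt N(\widetilde Z-\bar z)$ converges in law to $\G$. In particular, the total variation distance between the laws of $Z$ and $\widetilde Z$ on $[0,T]$ has a positive lower limit as $N\to\infty$.
\end{theorem}

This applies, for instance, to Eq.~\eqref{eq:LIF} with $J=0$, $\nu_0=\delta_0$, constant $\mu\ne0$ and $f$ Lipschitz and strictly increasing.

\subsection{Relationship with matrix scaling}

Equations~\eqref{eq:newphi}--\eqref{eq:newB} form a Schr\"odinger system, or equivalently a matrix scaling problem \cite{Sin67,Csi75}. The use of such systems to estimate the state of many indistinguishable agents from aggregate data appears in \cite{HaaRin19,SinHaa20}, with a justification by large deviations. The exact filter $\rho^*_t$, on the other hand, is a ratio of permanents. Permanents and the associated random matchings are compared with matrix scaling in \cite{BeiSul99,LinSam00,McC14,HarLiu20,DuaLyu26}, among others. What we need, and did not find in the literature, is a deterministic $O(1/N)$ bound on marginals for triangular tables, uniform in the length of the table. This is Proposition~\ref{prop:core}.

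Its proof uses stable polynomials. Their closure under differentiation is the basis of Gurvits' bounds on permanents \cite{Gur08}, their probabilistic theory is developed in \cite{BorBra09}, and the sign properties of their logarithmic derivatives are central to \cite{MarSpi15}. Here stability shows that, when a spike is observed, the neurons respond as if they were independent. It follows that each spike contracts the error by a factor $1-c/N$, while it creates a new error of only $O(1/N)$ neurons.

\subsection{Plan of the paper}

Section~\ref{sec:wp} shows that Eq.~\eqref{eq:new} is well-posed. Theorems~\ref{thm:path} and~\ref{thm:main} are proved in Section~\ref{sec:acc}, and Theorem~\ref{thm:SDG} in Section~\ref{sec:SDG}. Section~\ref{sec:algo} gives a simulation algorithm and its error bound. The Appendix treats several populations and absolute refractory periods.

\section{Well-posedness}\label{sec:wp}

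We work in a setting which also covers discrete time and absolute refractoriness. A \emph{scheme} consists of integers $\alpha_0\ge1$ and $\alpha_k,\beta_k\ge0$ for $1\le k\le n$, together with weights $w_{ij}>0$ for $0\le i<j\le n+1$. It describes a pool which starts with $\alpha_0$ neurons of class $0$. At step $k$, first $\beta_k$ neurons fire and leave the pool, and then $\alpha_k$ neurons enter it with class $k$. The size of the pool after step $k$ is
\[
N_k=\alpha_0+\sum_{j=1}^k(\alpha_j-\beta_j).
\]
We require that $\beta_k\le N_{k-1}$ and $N_k\le N$.

A history with spike times $0=t_0<t_1<\dots<t_n\le t$ defines the scheme
\begin{equation}\label{eq:scheme}
\alpha_0=N,\quad\alpha_k=\beta_k=1,\quad w_{ij}=\lambda(t_j^-|t_i)S(t_j|t_i)\ \ (j\le n),\quad w_{i,n+1}=S(t|t_i).
\end{equation}

\begin{definition}
Let $0\le m\le n$ and $\varepsilon\ge0$. Consider an array $\gamma_{ij}=a_iw_{ij}b_j$, indexed by $m<j\le n+1$ and $0\le i<j$. Suppose that $a_i,b_j\ge0$, that $b_{n+1}=1$, and that for $j\le n$ we have $b_j>0$ if and only if $\beta_j>0$. Put $\hat\beta_j=\sum_{i<j}\gamma_{ij}$. We call $\gamma$ an \emph{$\varepsilon$-scaling after step $m$} if
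\[
\sum_{i\le m}\sum_{j>m}\gamma_{ij}=N_m,\qquad
\sum_{j>i}\gamma_{ij}=\alpha_i\ \ (m<i\le n),\qquad
\sum_{j=m+1}^n|\hat\beta_j-\beta_j|\le\varepsilon .
\]
When $m=0$ and $\varepsilon=0$, we call it an \emph{exact scaling}.
\end{definition}

Subtracting column sums from row sums shows that an exact scaling satisfies $\sum_{i\le m<j}\gamma_{ij}=N_m$ for every $m$. It is therefore a $0$-scaling after every step, and its last column sums to $N_n$.

\begin{lemma}\label{lem:scaling}
If $\beta_k<N_{k-1}$ for $1\le k\le n$, there is a unique exact scaling. It depends continuously on the weights, and its factors $a$ and $b$ are unique.
\end{lemma}

\begin{proof}
This is the classical entropy argument \cite{Csi75}. Put $\beta_{n+1}=N_n\ge1$ and $I=\{(i,j):i<j,\ \alpha_i\beta_j>0\}$. Let $\mathcal K$ be the polytope of nonnegative arrays on $I$ with row sums $\alpha_i$ and column sums $\beta_j$. Removing the same fraction of every class at each step gives the array
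\[
\alpha_i\,\frac{\beta_j}{N_{j-1}}\prod_{i<k<j}\Big(1-\frac{\beta_k}{N_{k-1}}\Big),
\]
which lies in $\mathcal K$ and is positive on $I$.

The strictly convex function $\sum_I\gamma_{ij}\log(\gamma_{ij}/w_{ij})$ has a unique minimizer on $\mathcal K$. By compactness, the minimizer is continuous in $w$. It is positive on $I$, since $x\log x$ has slope $-\infty$ at $0$. By Lagrange multipliers, a positive element of $\mathcal K$ is the minimizer if and only if it has the form $a_iw_{ij}b_j$. Finally, the bipartite graph $I$ is connected, because every row meets column $n+1$ and every column meets row $0$. Hence $b_{n+1}=1$ determines $a$ and $b$. The remaining rows and columns have zero factors.
\end{proof}

\begin{proposition}[Well-posedness]
For every history and every $t$, Eqs.~\eqref{eq:newphi}--\eqref{eq:newB} have a unique positive solution, and $\rho_t$ is a probability measure. Equation~\eqref{eq:new} has a path-wise unique solution on $\R_+$, and $\lmin\le\bar A_t\le\lmax$.
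\end{proposition}

\begin{proof}
Put $a_i=\alpha_i/\phi_t(t_i)$ and $b_j=1/(NB_t(t_j))$. Then Eqs.~\eqref{eq:newphi} and~\eqref{eq:newB} are the row and column constraints of an exact scaling of the scheme~\eqref{eq:scheme}. Lemma~\ref{lem:scaling} applies because $N\ge2$. Moreover,
\begin{equation}\label{eq:rho}
\rho_t(\{t_i\})=\gamma_{i,n+1}/N,
\end{equation}
and these numbers sum to one. Thus $\bar A_t$ is a measurable, non-anticipating, c\`adl\`ag functional of the history with values in $[\lmin,\lmax]$. The solution is obtained by examining in order the atoms of $\pi$ in $\R_+\times[0,N\lmax]$.
\end{proof}

\section{Accuracy}\label{sec:acc}

Products of vectors are taken coordinate by coordinate, and $[z^\beta]$ denotes the coefficient of $z^\beta$.

\subsection{The exact filter}

Given a scheme, define polynomials $G_k$ in the variables $x_0,\dots,x_k$ by
\begin{equation}\label{eq:G}
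G_0(x)=x_0^{\alpha_0},\qquad G_k(x)=x_k^{\alpha_k}\,[z^{\beta_k}]\,G_{k-1}\big((x_i+zw_{ik})_{i<k}\big).
\end{equation}
Each $G_k$ is nonzero, is homogeneous of degree $N_k$ and has nonnegative coefficients. Therefore
\begin{equation}\label{eq:post}
y\mapsto G_n(w_{\cdot,n+1}\,y)/G_n(w_{\cdot,n+1})
\end{equation}
is the generating function of a random vector of nonnegative integers. Let $M=(M_0,\dots,M_n)$ be its mean.

\begin{lemma}\label{lem:filter}
For the scheme~\eqref{eq:scheme}, Eq.~\eqref{eq:post} is the conditional generating function, given $\F_t$, of the numbers of neurons with last spike times $t_0,\dots,t_n$. In particular, $\rho^*_t(\{t_i\})=M_i/N$.
\end{lemma}

\begin{proof}
Suppose that the spike at $t_k$ is fired by neuron $l_k$, whose previous spike time was $t_{i(k)}$. Let $t_{c(l)}$ be the last spike time of neuron $l$ at time $t$. The density of a multivariate point process is the product of the intensities at its points, multiplied by the exponential of minus the integrated total intensity \cite{Bre81}. Grouping the factors by interspike intervals, the density of $(t_k,l_k)_{1\le k\le n}$ is
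\[
\prod_{k=1}^nw_{i(k),k}\ \prod_{l=1}^Nw_{c(l),n+1}.
\]
The array $w$ depends on the spike times and not on the labels. It remains to check that the sum over all labels of $\prod_kw_{i(k),k}\prod_lx_{c(l)}$ equals $G_n(x)$. This follows by induction. Indeed, $[z^{\beta_k}]\prod_l(x_{c(l)}+zw_{c(l),k})$ is the sum, over all choices of $\beta_k$ neurons, of the monomial in which their variables are replaced by their weights. The factor $x_k^{\alpha_k}$ then inserts the new class. The last statement holds because the neurons are exchangeable.
\end{proof}

A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part.

\begin{lemma}\label{lem:stable}
For every scheme, the polynomials $G_k$ are stable.
\end{lemma}

\begin{proof}
$G_0$ is stable. Suppose that $G_{k-1}$ is stable, and let all $x_i$ have positive imaginary part. The polynomial $z\mapsto G_{k-1}(x+zw_{\cdot k})$ has degree $N_{k-1}$, since $G_{k-1}(w_{\cdot k})>0$. Its roots lie in the open lower half-plane. By the Gauss--Lucas theorem, the same holds for its derivative of order $\beta_k\le N_{k-1}$. That derivative therefore does not vanish at $z=0$.
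\end{proof}

\subsection{Conditioning on the number of spikes}

We first treat independent neurons. The next lemma is a non-asymptotic relative of H\'ajek's estimates for rejective sampling \cite{Haj64}. The coefficient $1$ in front of the first term on the right is essential for the contraction argument.

\begin{lemma}\label{lem:bern}
Let $X_1,\dots,X_d$ be independent Bernoulli variables with parameters $\theta_l\in[p_-,p_+]\subset\,]0,1[$. Let $\beta\in\{0,\dots,d\}$ and $\omega_l=\Prob(X_l=1\mid\sum_jX_j=\beta)$. Then
\[
\sum_l|\omega_l-\theta_l|\le\Big|\beta-\sum_l\theta_l\Big|+2(p_+-p_-).
\]
\end{lemma}

\begin{proof}
We work under the conditional law. For $l\ne j$, let $P_{ab}$ be the probability that $(X_l,X_j)=(a,b)$, and let
\[
c_{lj}=-\mathrm{Cov}(X_l,X_j)=P_{10}P_{01}-P_{11}P_{00}.
\]
This is a positive multiple of $e_{\beta-1}^2-e_{\beta-2}e_\beta$, where the $e_k$ are the elementary symmetric polynomials in the odds $\theta_i/(1-\theta_i)$, $i\ne l,j$. By Newton's inequalities, $c_{lj}\ge0$. Since the sum of the $X_j$ is constant, $\sum_{j\ne l}c_{lj}=\omega_l(1-\omega_l)$.

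Exchanging the values of $X_l$ and $X_j$ shows that $\theta_j(1-\theta_l)P_{10}=\theta_l(1-\theta_j)P_{01}$. Insert $P_{10}=\omega_l(1-\omega_j)+c_{lj}$ and $P_{01}=\omega_j(1-\omega_l)+c_{lj}$. This gives
\[
\omega_l(1-\theta_l)\,\theta_j(1-\omega_j)-\theta_l(1-\omega_l)\,\omega_j(1-\theta_j)=(\theta_l-\theta_j)c_{lj}.
\]
Put $\delta_l=\omega_l-\theta_l$ and $v_l=\frac12\{\omega_l(1-\theta_l)+\theta_l(1-\omega_l)\}>0$. Then $\omega_l(1-\theta_l)=v_l+\delta_l/2$ and $\theta_l(1-\omega_l)=v_l-\delta_l/2$, so the identity becomes
\[
v_j\delta_l-v_l\delta_j=(\theta_l-\theta_j)c_{lj}.
\]
Sum over $j\ne l$, and use $\omega_l(1-\omega_l)\le\min(\omega_l,1-\omega_l)\le2v_l$. We obtain
\[
|\delta_l|\sum_jv_j\le v_l\Big(\Big|\sum_j\delta_j\Big|+2(p_+-p_-)\Big).
\]
Since $\sum_j\delta_j=\beta-\sum_j\theta_j$, summing over $l$ proves the lemma.
\end{proof}

Stability transfers this estimate to dependent neurons.

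\begin{lemma}\label{lem:step}
Consider a random population of $d\ge1$ neurons, with $\eta_i$ neurons in class $i$, whose generating function $g(y)=\E\prod_iy_i^{\eta_i}$ is stable. Given $\eta$, let the neurons fire independently, those of class $i$ with probability $p_i\in[p_-,p_+]\subset\,]0,1[$. Let $K$ be the number that fire, and let $\eta_i'$ be the number in class $i$ that do not.
\begin{enumerate}
\item[(a)] $K$ has the law of a sum of $d$ independent Bernoulli variables with parameters in $[p_-,p_+]$.
\item[(b)] For every $\beta\in\{0,\dots,d\}$,
\[
\sum_i\big|\E[\eta_i'\mid K=\beta]-\E[\eta'_i]\big|\le|\beta-\E K|+2(p_+-p_-).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $F(z)=\E z^K=g(1-p+zp)$ is real and has degree $d$. By stability it has no root with positive imaginary part, so all its roots are real. It is positive on $\R_+$, and $F(1)=1$. Hence
\[
F(z)=\prod_{l=1}^d(1-\theta_l+z\theta_l),\qquad\theta_l\in\,]0,1[.
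\]
At the root $\zeta_l=1-1/\theta_l$ we have $g(1-p/\theta_l)=0$. Since $g$ is homogeneous with nonnegative coefficients, the numbers $1-p_i/\theta_l$ can be neither all positive nor all negative. Thus $\theta_l\in[p_-,p_+]$, which proves (a).

Let $F_i(z)=\E[\eta_i'z^K]=(1-p_i)\,\partial_ig(1-p+zp)$, a polynomial of degree at most $d-1$. Suppose that all coordinates of $y$ have positive imaginary part. Viewed as a polynomial in $y_i$ alone, $g$ then has its roots $\zeta$ in the closed lower half-plane. Hence $\partial_ig/g=\sum_\zeta(y_i-\zeta)^{-1}$ has nonpositive imaginary part. Consequently, $\mathrm{Im}(F_i/F)\le0$ on the upper half-plane.

Near a pole $\zeta_l$, the real rational function $F_i/F$ behaves like $c(z-\zeta_l)^{-k}$ with $c\ne0$ real. The sign condition gives $c\sin(k\varphi)\ge0$ for all $\varphi\in\,]0,\pi[$, which forces $k=1$ and $c>0$. So $F_i/F$ vanishes at infinity and has only simple poles, with positive residues. Moreover,
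\[
\sum_i\frac{F_i(z)}{F(z)}=d-\frac{zF'(z)}{F(z)}=\sum_l\frac{1-\theta_l}{1-\theta_l+z\theta_l}.
\]
Let $\sigma_l(i)$ be the residue of $F_i/F$ at $\zeta_l$, divided by the residue of this sum at $\zeta_l$. Each $\sigma_l$ is a probability vector, and partial fractions give
\[
F_i(z)=\sum_l\sigma_l(i)\,(1-\theta_l)\prod_{j\ne l}(1-\theta_j+z\theta_j).
\]
Evaluate this at $z=1$, and also divide its coefficient of $z^\beta$ by that of $F$. With $\omega_l$ as in Lemma~\ref{lem:bern}, we find
\[
\E[\eta'_i]=\sum_l\sigma_l(i)(1-\theta_l),\qquad\E[\eta'_i\mid K=\beta]=\sum_l\sigma_l(i)(1-\omega_l).
\]
The left side of (b) is therefore at most $\sum_l|\omega_l-\theta_l|$. Since $\E K=\sum_l\theta_l$, Lemma~\ref{lem:bern} concludes the proof.
\end{proof}

\subsection{Contraction of the error}

\begin{proposition}\label{prop:core}
Let $\gamma$ be an $\varepsilon$-scaling after step $m$ of a scheme. Let $\kappa\ge1$ be such that
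\begin{equation}\label{eq:cross}
\frac{w_{ij}\,w_{i'j'}}{w_{i'j}\,w_{ij'}}\le\kappa\qquad\text{whenever }\max(i,i',m)<j<j'\le n+1 .
\end{equation}
Then
\[
\sum_{i=0}^n|M_i-\gamma_{i,n+1}|\le2(\kappa-1)+2\varepsilon+2N\exp\Big(-\frac{\sum_{j=m+1}^n\hat\beta_j}{\kappa(N+\varepsilon)}\Big).
\]
The last term can be omitted if $N_m=\alpha_m$ and $a_i=0$ for all $i<m$, and in particular if $m=0$.
\end{proposition}

\begin{proof}
We compare $\gamma$ with the exact filter at each intermediate step, after tilting the filter by the later columns of $\gamma$. For $m\le k\le n$ and $i\le k$, put
\[
x^k_i=\sum_{j>k}w_{ij}b_j>0,\qquad
M^k_i=\frac{x_i^k\,\partial_iG_k(x^k)}{G_k(x^k)},\qquad
\hat M^k_i=a_ix^k_i=\sum_{j>k}\gamma_{ij}.
\]
Let $E_k=\sum_i|M_i^k-\hat M_i^k|$. Since $x^n=w_{\cdot,n+1}$, the quantity to be bounded is $E_n$.

By homogeneity, $M^k$ has total mass $N_k$. The total mass of $\hat M^k$ is $N_m+\sum_{j=m+1}^k(\alpha_j-\hat\beta_j)$, which is within $\varepsilon$ of $N_k$. In particular, $E_m\le2N$. If $N_m=\alpha_m$ and $a_i=0$ for $i<m$, both $M^m$ and $\hat M^m$ are concentrated on class $m$, and $E_m=0$.

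Fix $k>m$. The new class carries no error, because $M^k_k=\alpha_k=\hat M^k_k$. If $\beta_k=0$, then $b_k=\hat\beta_k=0$ and $E_k=E_{k-1}$. Suppose now that $\beta_k\ge1$.

\medskip\noindent\textbf{Step 1: the scaling.} For $i<k$ we have $x_i^{k-1}=x_i^k+w_{ik}b_k$. Put
\[
p_i=w_{ik}b_k/x_i^{k-1}\in\,]0,1[,\qquad p_-=\min_{i<k}p_i,\qquad p_+=\max_{i<k}p_i .
\]
Then
\begin{equation}\label{eq:hat}
\hat M^k_i=(1-p_i)\hat M_i^{k-1},\qquad\sum_{i<k}p_i\hat M_i^{k-1}=\hat\beta_k .
\end{equation}
By Eq.~\eqref{eq:cross},
\[
\frac{p_i}{p_{i'}}=\frac{\sum_{j\ge k}w_{ik}w_{i'j}b_j}{\sum_{j\ge k}w_{i'k}w_{ij}b_j}\le\kappa .
\]
Together with Eq.~\eqref{eq:hat}, this gives
\begin{equation}\label{eq:p}
p_+-p_-\le(\kappa-1)p_-,\qquad p_-\ge\frac{\hat\beta_k}{\kappa(N+\varepsilon)} .
\end{equation}

\medskip\noindent\textbf{Step 2: the filter.} Apply Lemma~\ref{lem:step} to the population with generating function $g(y)=G_{k-1}(x^{k-1}y)/G_{k-1}(x^{k-1})$ and firing probabilities $p_i$. Its mean is $M^{k-1}$, and $g$ is stable by Lemma~\ref{lem:stable}. We have
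\[
\E\Big[z^K\prod_{i<k}y_i^{\eta_i'}\Big]=g\big((1-p)y+zp\big)=\frac{G_{k-1}\big((x_i^ky_i+zb_kw_{ik})_{i<k}\big)}{G_{k-1}(x^{k-1})}.
\]
By Eq.~\eqref{eq:G}, the coefficient of $z^{\beta_k}$ is a constant multiple of $G_k(x^ky)$ evaluated at $y_k=1$. Hence $\E[\eta_i'\mid K=\beta_k]=M^k_i$ for $i<k$, and Lemma~\ref{lem:step}(b) reads
\begin{equation}\label{eq:exact}
\sum_{i<k}|M_i^k-(1-p_i)M_i^{k-1}|\le\Big|\beta_k-\sum_{i<k}p_iM_i^{k-1}\Big|+2(p_+-p_-).
\end{equation}

\medskip\noindent\textbf{Step 3: comparison.} Let $e=M^{k-1}-\hat M^{k-1}$. Since $|\sum_ie_i|\le\varepsilon$, Eq.~\eqref{eq:hat} gives
\[
\Big|\beta_k-\sum_ip_iM_i^{k-1}\Big|\le|\beta_k-\hat\beta_k|+\sum_i(p_i-p_-)|e_i|+p_-\varepsilon .
\]
Also by Eq.~\eqref{eq:hat}, $E_k$ is at most $\sum_i(1-p_i)|e_i|$ plus the left side of Eq.~\eqref{eq:exact}. The terms $p_i|e_i|$ cancel, and Eq.~\eqref{eq:p} yields
\[
E_k\le(1-p_-)E_{k-1}+p_-\{2(\kappa-1)+\varepsilon\}+|\beta_k-\hat\beta_k| .
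\]
Put $E_k'=[E_k-2(\kappa-1)-\varepsilon]_+$. For every $k>m$, including those with $\beta_k=0$, we have shown that
\[
E'_k\le e^{-\hat\beta_k/(\kappa(N+\varepsilon))}E'_{k-1}+|\beta_k-\hat\beta_k| .
\]
Iterating from $m$ to $n$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Take the scheme~\eqref{eq:scheme}. Fix $t'\le t$, and let $m$ be the number of spikes in $]0,t']$. With $t_{n+1}=t$, the ratio in Eq.~\eqref{eq:cross} is the product of at most two ratios of hazard rates and of
\[
\exp\int_{t_j}^{t_{j'}}\{\lambda(v|t_i)-\lambda(v|t_{i'})\}\,dv .
\]
It is therefore at most $\kappa_{t',t}$. By Eq.~\eqref{eq:rho}, Lemma~\ref{lem:filter} and Proposition~\ref{prop:core} with $\varepsilon=0$,
\begin{equation}\label{eq:window}
\|\rho_t-\rho_t^*\|\le\frac{2(\kappa_{t',t}-1)}N+2\,e^{-(Z_t-Z_{t'})/\kappa_{t',t}}\,\1_{t'>0}.
\end{equation}
The first bound is the case $t'=0$. The second follows because $\rho_t$ and $\rho^*_t$ have the same mass, so that $|\bar A_t-A_t^*|\le\frac12(\lmax-\lmin)\|\rho_t-\rho_t^*\|$.
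\end{proof}

\subsection{Relative entropy and rare events}

We now grant Assumption~\ref{as:LIF}, and put
\[
\kappa(R)=(\lmax/\lmin)^2\exp\{4\taum\,\mathrm{Lip}(f)(R_0+|J|R)\},\qquad R_1=e(1+4\taum\lmax),\qquad\kappa_1=\kappa(R_1).
\]

\begin{lemma}\label{lem:Y}
Let $0\le t'\le t$ and $R>0$. If $\sup_{[t',t]}Y\le R$, then $\kappa_{t',t}\le\kappa(R)$. Under both $P$ and $Q$, the event $\{\sup_{[t',t]}Y>R\}$ has probability at most
\[
\Big(1+\frac{t-t'}{\taum}\Big)\exp\{-N(R/e-4\taum\lmax)\}.
\]
\end{lemma}

\begin{proof}
For $|u|\le R_0$ and $s\le r$, we have $|\Phi_{s,r}(u)|\le R_0+|J|Y_r$. The flow $\Phi_{r,v}$ multiplies distances by $e^{-(v-r)/\taum}$. Hence, for $s,s'\le r\le v$,
\begin{equation}\label{eq:forget}
|\lambda(v|s)-\lambda(v|s')|\le2\,\mathrm{Lip}(f)(R_0+|J|Y_r)\,e^{-(v-r)/\taum}.
\end{equation}
This includes $s=0$, since $\lambda(v|0)$ is an average of values $f(\Phi_{0,v}(u))$ with $|u|\le R_0$. Integration in $v$ gives the first claim.

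Under $P$ and $Q$, the spikes are a thinning of a Poisson process of rate $N\lmax$. Using $e^x-1\le2x$ on $[0,1]$, we get
\[
\E\,e^{NY_r}\le\exp\Big(2N\lmax\int_0^\infty e^{-s/\taum}ds\Big)\le e^{4N\taum\lmax}.
\]
Moreover, $Y_{r'}\le eY_r$ for $r-\taum\le r'\le r$. Cover $[t',t]$ by intervals of length $\taum$, and apply Markov's inequality at their right endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both intensities lie in $[N\lmin,N\lmax]$. Hence $P_T$ and $Q_T$ are equivalent, and \cite[Ch.~VI]{Bre81}
\begin{equation}\label{eq:LR}
L_T=N\int_{]0,T]}\log\frac{A^*_{t^-}}{\bar A_{t^-}}\,dZ_t-N\int_0^T(A_t^*-\bar A_t)\,dt .
\end{equation}

(i) Take expectations and use $x\log(x/y)-x+y\le(x-y)^2/y$. This gives
\[
H(P_T|Q_T)\le\frac N{\lmin}\int_0^T\E_P(A^*_t-\bar A_t)^2\,dt .
\]
It is thus enough to show that $\sup_t\E_P\|\rho_t-\rho_t^*\|^2\le C/N^2$. Apply Eq.~\eqref{eq:window} and Lemma~\ref{lem:Y} with $t'=[t-N\taum]_+$ and $R=R_1$. We obtain
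\[
\E_P\|\rho_t-\rho_t^*\|^2\le\frac{8\kappa_1^2}{N^2}+8\,\1_{t'>0}\,\E_P\,e^{-2(Z_t-Z_{t'})/\kappa_1}+4(N+1)e^{-N}.
\]
If $t'>0$, then $N(Z_t-Z_{t'})$ dominates a Poisson variable of mean $N^2\taum\lmin$. Since $1-e^{-x}\ge x/2$ on $[0,1]$, the expectation on the right is then at most $\exp(-N\taum\lmin/\kappa_1)$. This proves the entropy bound. The coupling follows from Pinsker's inequality.

(ii) On such a history, Theorem~\ref{thm:path} gives $|A^*_r-\bar A_r|\le\lmax\kappa(R)/N$ for all $r\le T$. By Eq.~\eqref{eq:LR},
\[
|L_T-L_t|\le\lmax\kappa(R)\Big(\frac{Z_T-Z_t}{\lmin}+T-t\Big).
\]
Since $Z_r-Z_{[r-\taum]_+}\le eY_r$, we have $Z_T-Z_t\le eR(1+(T-t)/\taum)$.

(iii) By (ii) with $t=0$ and by Lemma~\ref{lem:Y}, for every $R$,
\[
P(\mathcal E_N)\le e^{C_R(1+T_N)}Q(\mathcal E_N)+(1+T_N/\taum)\,e^{-N(R/e-4\taum\lmax)}.
\]
The same holds with $P$ and $Q$ exchanged. Apply $N^{-1}\log$, take the upper or lower limit in $N$, and let $R\to\infty$.
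\end{proof}

\section{Fluctuations of the heuristic equation}\label{sec:SDG}

The idea is that a correct intensity must leave a residual which is uncorrelated with the whole past. We test this against the past values of the mass defect.

\begin{proof}[Proof of Theorem~\ref{thm:SDG}]
The neurons are independent copies of a renewal process $\xi$, with $\xi_0=1$, spike times $0=\sigma_0<\sigma_1<\cdots$ and mean $\bar z$. Equation~\eqref{eq:macro} holds, with $A$ continuous and $\lmin\le A\le\lmax$. Since the intensity is bounded, $\xi'=\xi-\bar z$ satisfies
\[
\E(\xi'_t-\xi'_s)^2\le C(t-s),\qquad\E[(\xi'_t-\xi'_r)^2(\xi'_r-\xi'_s)^2]\le C(t-s)^2\qquad(s\le r\le t\le T).
\]
By Hahn's theorem \cite{Hah78}, these bounds imply that $\sqrt N(Z-\bar z)$ converges in $D([0,T])$ to a continuous centered Gaussian process $\G$ with the covariance of $\xi$. Suppose, for a contradiction, that $\G^N=\sqrt N(\widetilde Z-\bar z)$ converges in law to $\G$ along a subsequence.

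\medskip\noindent\textbf{Step 1: an orthogonality relation.} Let $\Lambda_r$ be the constant $\Lambda$, or the value of Eq.~\eqref{eq:SDGb} at $\bar z$. It is bounded and continuous on $]0,T]$. For a path $g$ with $g_0=0$, put
\[
\chi_s(g)=-\int_{]0,s]}S(s|v)\,dg_v,\qquad
\Psi_t(g)=g_t-\int_0^t\!\int_{]0,r]}\{\lambda(r|v)-\Lambda_r\}S(r|v)\,dg_v\,dr .
\]
The integrands are Lipschitz in $v$. After integration by parts, $\chi_s$ and $\Psi_t$ are integrals of $g$ against finite signed measures, and so they are continuous for the uniform norm.

By Eq.~\eqref{eq:macro}, the expression inside the brackets in Eq.~\eqref{eq:SDGa} equals
\[
A(r)+N^{-1/2}\int_{]0,r]}\{\lambda(r|v)-\Lambda^{\widetilde Z}_r\}S(r|v)\,d\G^N_v .
\]
The factor $\Lambda_r^{\widetilde Z}$ is bounded, and it tends to $\Lambda_r$ in probability for each $r>0$. Hence, with probability tending to one, the positive part is inactive on $]0,T]$. It follows that
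\[
W^N_t:=\sqrt N\Big(\widetilde Z_t-1-\int_0^t\widetilde A_r\,dr\Big)=\Psi_t(\G^N)+o_\Prob(1).
\]
Since $\widetilde A_r\le C\widetilde Z_r$, Gronwall's lemma bounds $\E\widetilde Z_T$ uniformly in $N$. Thus $W^N$ is a martingale, and $\E(W_T^N)^2=\E\int_0^T\widetilde A_r\,dr$ is bounded. For bounded continuous $h$ and $s<t$, we may therefore pass to the limit in $\E[(W^N_t-W_s^N)\,h(\chi_s(\G^N))]=0$. Letting $h$ tend to the identity gives $\E[(\Psi_t-\Psi_s)(\G)\,\chi_s(\G)]=0$. This expression depends only on the covariance of $\G$, so
\begin{equation}\label{eq:orth}
\E\big[(\Psi_t-\Psi_s)(\xi')\,\chi_s(\xi')\big]=0,\qquad0<s<t\le T .
\end{equation}

\medskip\noindent\textbf{Step 2: computation for one neuron.} Put $\epsilon_k(r)=\1_{\sigma_k\le r}\{\1_{\sigma_{k+1}>r}-S(r|\sigma_k)\}$. Let $W$ be the compensated martingale of $\xi$, with $W_0=0$. Using Eq.~\eqref{eq:macro} and $\sum_k\1_{\sigma_k\le r<\sigma_{k+1}}=1$, we find
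\[
\chi_s(\xi')=\sum_k\epsilon_k(s),\qquad
\Psi_t(\xi')=W_t+\int_0^t\sum_k\{\lambda(r|\sigma_k)-\Lambda_r\}\epsilon_k(r)\,dr .
\]
These sums have at most $\xi_T$ nonzero terms, and $\xi_T$ has moments of all orders. The variable $\epsilon_k(r)$ is a function of $\sigma_0,\dots,\sigma_{k+1}$, and it is centered given $\sigma_0,\dots,\sigma_k$. Hence terms with different indices are orthogonal. For $s\le r$,
\[
\E[\epsilon_k(r)\epsilon_k(s)\mid\sigma_k]=\1_{\sigma_k\le s}\,S(r|\sigma_k)\{1-S(s|\sigma_k)\}.
\]
Equation~\eqref{eq:orth} therefore says that $\int_s^t\Gamma(r,s)\,dr=0$, where
\[
\Gamma(r,s)=\int_{[0,s]}\{\lambda(r|v)-\Lambda_r\}S(r|v)\{1-S(s|v)\}\,d\bar z_v .
\]
By continuity in $r$, we conclude that $\Gamma(T,s)=0$ for $0<s<T$.

\medskip\noindent\textbf{Step 3: a Volterra equation.} Put $\varphi(v)=\{\ell(T-v)-\Lambda_T\}S(T|v)$. Let $\varrho(a)=\ell(a)S(a|0)$ be the interspike interval density. It is Lipschitz, and $\varrho(0)>0$. Differentiating $\Gamma(T,s)=0$ in $s$ gives
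\[
\varphi(0)\varrho(s)+\int_0^s\varrho(s-v)\varphi(v)A(v)\,dv=0 .
\]
Letting $s\to0$ shows that $\varphi(0)=0$. A second differentiation gives, for almost every $s$,
\[
\varrho(0)\varphi(s)A(s)=-\int_0^s\varrho'(s-v)\varphi(v)A(v)\,dv .
\]
By Gronwall's lemma, $\varphi\equiv0$. So $\ell$ is constant on $[0,T]$, a contradiction.

Finally, if the total variation distance tended to zero along a subsequence, $\G^N$ would converge in law to $\G$ along it.
\end{proof}

\begin{rem}
Formula~\eqref{eq:SDGb}, evaluated at $\bar z$, is exactly the condition $\Gamma(r,r)=0$. It makes the error in the rate uncorrelated with the present mass defect, which may help to explain its good numerical performance. A single coefficient cannot make the error uncorrelated with all past mass defects as well.
\end{rem}

\section{Simulation algorithm}\label{sec:algo}

Like Eq.~\eqref{eq:SDG}, Eq.~\eqref{eq:new} involves every past spike. It becomes cheaper than the network once spikes are grouped in time bins and the distant past is dropped. We show that its accuracy survives both operations, and that the scaling problem need only be solved approximately.

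Grant Assumption~\ref{as:LIF}, and let $t_k=k\Delta t$. In the \emph{discrete-time network}, the neurons fire at time $t_k$ independently given the past. A neuron with last spike time $t_i$, $i<k$, does so with probability
\[
q_{ik}=1-\exp\{-\Delta t\,\lambda(t_{k-1}|t_i)\}.
\]
If $n_k$ neurons fire, then $Z$ jumps by $n_k/N$ at $t_k$. We put $n_0=N$. The counts up to step $n$ define the scheme
\begin{equation}\label{eq:dscheme}
\alpha_0=N,\quad\alpha_k=\beta_k=n_k,\quad w_{ij}=q_{ij}\prod_{i<k<j}(1-q_{ik})\ \ (j\le n),\quad w_{i,n+1}=\prod_{i<k\le n}(1-q_{ik}).
\end{equation}

\paragraph{Algorithm.} Fix a history length $\mathcal T$. Given $n_0,\dots,n_n$, draw the next count as follows.
\begin{enumerate}
\item Let $m$ be the larger of $n-\mathcal T$ and the last $k\le n$ with $n_k=N$.
\item By any deterministic rule, compute a $1$-scaling $\gamma$ after step $m$ with $a_i=0$ for $i<m$.
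\item Put $\bar q=\sum_iq_{i,n+1}\gamma_{i,n+1}\big/\sum_i\gamma_{i,n+1}$, and draw $n_{n+1}\sim\mathrm{Binomial}(N,\bar q)$.
\end{enumerate}
The scaling in step 2 exists, by Lemma~\ref{lem:scaling} applied to the classes $m,\dots,n$ with $\alpha_m$ replaced by $N$. It concerns a matrix of side at most $\mathcal T+1$. The simplest way to find it is to normalize columns and rows alternately \cite{Sin67,Csi75}, until the column errors add up to at most one spike. There are also scaling algorithms whose number of arithmetic operations is polynomial in the side of the matrix and in the logarithm of the inverse accuracy \cite{LinSam00}. Here this means polynomial in $\mathcal T$ and $\log N$.

\begin{theorem}\label{thm:algo}
Grant Assumption~\ref{as:LIF}. Let $\Delta t\le\min\{\taum,1/(6\lmax)\}$ and $\mathcal T=\lceil8\kappa_1\log N/(\lmin\Delta t)\rceil$. Let $P^{\Delta t}_T$ and $Q^{\Delta t}_T$ be the laws of $(n_k)_{t_k\le T}$ in the discrete-time network and in the algorithm. There is a constant $C$, independent of $N\ge2$, $T$ and $\Delta t$, such that
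\[
H(P_T^{\Delta t}|Q_T^{\Delta t})\le CT\Big(\frac1N+\Delta t\Big).
\]
\end{theorem}

\begin{proof}
All the $q_{ik}$, and hence $\bar q$, lie in $[q_-,q_+]$, where $q_-=\lmin\Delta t/2$ and $q_+=\lmax\Delta t\le1/6$. Expectations refer to the discrete-time network. The proof of Lemma~\ref{lem:filter} applies to the scheme~\eqref{eq:dscheme}. Thus, given the counts, the class sizes have the stable generating function~\eqref{eq:post}. By Lemma~\ref{lem:step}(a), the conditional law $\nu$ of $n_{n+1}$ is that of a sum of $N$ independent Bernoulli variables. Their parameters $\theta_l\in[q_-,q_+]$ have average $\bar\theta=N^{-1}\sum_iq_{i,n+1}M_i$. The log-ratio of two binomial laws is affine in the count, so
\begin{equation}\label{eq:split}
H(\nu|\mathrm{Bin}(N,\bar q))=H(\nu|\mathrm{Bin}(N,\bar\theta))+N\,H(\mathrm{Bin}(1,\bar\theta)|\mathrm{Bin}(1,\bar q)).
\end{equation}
We bound each relative entropy on the right by the corresponding $\chi^2$-divergence.

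\medskip\noindent\textbf{Step 1: the mean.} Let $E=\sum_i|M_i-\gamma_{i,n+1}|\le2N+1$. The last column of $\gamma$ has mass within $1$ of $N$, so $|\bar\theta-\bar q|\le q_+(E+1)/N$. The second term of Eq.~\eqref{eq:split} is therefore at most
\[
\frac{N(\bar\theta-\bar q)^2}{\bar q(1-\bar q)}\le \frac{C\Delta t\,(E+1)^2}{N}.
\]

We claim that $\E[E^2]\le C$. By concavity, $q_{ij}/q_{i'j}\le\lmax/\lmin$. The ratio in Eq.~\eqref{eq:cross} is thus at most
\[
(\lmax/\lmin)^2\exp\Big(\Delta t\sum_{j\le k<j'}|\lambda(t_{k-1}|t_i)-\lambda(t_{k-1}|t_{i'})|\Big).
\]
We have $\Delta t\sum_{k\ge0}e^{-k\Delta t/\taum}\le2\taum$. By Eq.~\eqref{eq:forget} with $r=t_{j-1}$, Eq.~\eqref{eq:cross} holds with $\kappa=\kappa_1$ as long as $Y\le R_1$ on $[t_{[n-\mathcal T]_+},t_n]$.

Given the past, each count lies stochastically between $\mathrm{Bin}(N,q_-)$ and $\mathrm{Bin}(N,q_+)$. The upper comparison and the same geometric sum give $\E\,e^{NY_r}\le e^{4N\taum\lmax}$. As in Lemma~\ref{lem:Y}, the condition on $Y$ then fails with probability at most $(1+\mathcal T\Delta t/\taum)e^{-N}\le C/N^2$. When it holds, Proposition~\ref{prop:core} with $\varepsilon=1$ gives
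\[
E\le2\kappa_1+4N\,\1_{n>\mathcal T}\,\exp\Big(-\frac1{2\kappa_1N}\sum_{k=n-\mathcal T+1}^nn_k\Big).
\]
Here we used that the last term of the proposition is absent if $n_m=N$, and that $m=n-\mathcal T>0$ otherwise. By the lower comparison, the square of the exponential has mean at most $\exp(-q_-\mathcal T/(2\kappa_1))\le N^{-2}$. This proves the claim.

\medskip\noindent\textbf{Step 2: the binomial approximation.} We use the Krawtchouk expansion, as in \cite{Roo01}. Put $s^2=\bar\theta(1-\bar\theta)$ and $y_l=(\theta_l-\bar\theta)/s$. Then $\sum_ly_l=0$, and $|y|^2\le N\bar\theta(q_+-\bar\theta)/s^2\le Nq_+$.

Let the $X_l$ be i.i.d.\ Bernoulli variables with parameter $\bar\theta$, and put $X_l'=(X_l-\bar\theta)/s$. The product law with parameters $\theta_l$ has density $\prod_l(1+y_lX'_l)$ with respect to theirs. Averaging over permutations gives the density of the sum, which is $\sum_je_j(y)e_j(X')/\binom Nj$. The elementary symmetric polynomials $e_j(X')$ are orthogonal, with second moments $\binom Nj$. Hence the $\chi^2$-divergence equals $\sum_{j=2}^Ne_j(y)^2/\binom Nj$.

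For complex $z$ we have $|\prod_l(1+zy_l)|^2\le e^{|z|^2|y|^2}$, because $\sum_ly_l=0$. Cauchy's estimate then gives $e_j(y)^2\le(e|y|^2/j)^j$. Since $\binom Nj\ge(N/j)^j$, the first term of Eq.~\eqref{eq:split} is at most $\sum_{j\ge2}(eq_+)^j\le C\Delta t^2$.

\medskip
Each time step thus contributes at most $C\Delta t\,(1/N+\Delta t)$ in expectation. The chain rule for relative entropy completes the proof.
\end{proof}

\section{Conclusions}

A finite population of neurons with refractoriness admits a closed, intensity-based equation which is asymptotically exact in total variation and at the level of large deviations. The heuristic equation corrects one global quantity, the neuronal mass. Equation~\eqref{eq:new} enforces the balance between opened and closed intervals at every past spike, and this determines the conditional mean state of the network up to a bounded number of neurons.

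The results have limits. The constants grow with $\lmax/\lmin$ and with the strength of refractoriness, and they can be large for steep escape rates. Each time step requires a matrix scaling, which costs more than a step of the algorithm of \cite{SchDeg17}. We have not compared the two numerically. Theorem~\ref{thm:main} gives the exponential cost of transitions on windows of length $o(N)$, but we have not derived exit-time asymptotics on exponentially long windows, nor studied the stationary law of the new equation. Finally, the proof uses that all neurons which fire together enter the same state, so it does not cover spike-frequency adaptation at the level of single neurons.

\section*{Appendix}
\appendix

\section{Multi-population model}

Consider finitely many populations, indexed by $c$, with sizes $N^c\ge2$ and absolute refractory periods $\Delta^c\ge0$. All neurons have last spike time $0$ initially. The hazard rate $\lambda^c(t|s)$ may depend on the past of all the population spike trains, so synaptic filters and delays are allowed. We assume that it vanishes for $t<s+\Delta^c$ and lies in $[\lmin,\lmax]\subset\,]0,\infty[$ afterwards. We also assume that, for every history,
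\[
\int_r^\infty|\lambda^c(v|s)-\lambda^c(v|s')|\,dv\le D\qquad\text{whenever }s,s'\le r-\Delta^c .
\]
This holds for spike response models with Lipschitz escape rate and integrable refractory kernel. It also holds whenever the hazard rate ceases to depend on the last spike time after a fixed delay, as in the finite-history models of \cite{SchDeg17,SchLoe23}. Put $\kappa=(\lmax/\lmin)^2e^D$.

If $\Delta^c=0$, define $\bar A^c_t$ by Eq.~\eqref{eq:new}. If $\Delta^c>0$, let the pool consist of the neurons of population $c$ which are not refractory. Its size $\mathcal N^c_t$ is determined by the history. The scheme starts at $t_0=\Delta^c$ with $\alpha_0=N^c$. It has a step $(\alpha_k,\beta_k)=(0,1)$ at each spike of the population, and a step $(1,0)$ at the end of each later refractory period. The step times $t_k$ are almost surely distinct. The weights are those of Eq.~\eqref{eq:scheme}, with last spike time $t_i-\Delta^c$ for class $i$.

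Put $\bar A_t^c=0$ if the pool is empty at time $t$. Otherwise, let $m\ge0$ be the last step at which it became nonempty. By Lemma~\ref{lem:scaling}, there is a unique $0$-scaling $\gamma$ after step $m$ with $a_i=0$ for $i<m$. Put
\[
\bar A^c_t=\frac1{N^c}\sum_i\lambda^c(t|t_i-\Delta^c)\,\gamma_{i,n+1}.
\]
Each population is driven by its own Poisson measure, as in Eq.~\eqref{eq:newZ}. Let $P$ and $Q$ be the joint laws of the population spike trains in the network and in this system. Let $N^cA^{*,c}_{t^-}$ be the exact intensity of population $c$, given the past of all the population spike trains.

\begin{theorem}
For all $c$ and $t$, we have $|\bar A^c_t-A^{*,c}_t|\le\lmax(\kappa-1)/N^c$. For all $T$,
\[
H(P_T|Q_T)\le\frac{2\lmax^2(\kappa-1)^2}{\lmin}\;T\,\sum_c\frac{e^{\lmax\Delta^c}}{N^c}.
\]
\end{theorem}

\begin{proof}
Given all the population spike trains, the weights are fixed, and the density of the labels is a product over the populations. Hence Lemma~\ref{lem:filter} holds for each pool. Condition~\eqref{eq:cross} is checked as in the proof of Theorem~\ref{thm:path}. Since $N_m=\alpha_m$, Proposition~\ref{prop:core} applies without its last term. The vectors $M$ and $\gamma_{\cdot,n+1}$ have the same mass, so the first bound follows.

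Both intensities of population $c$ vanish when $\mathcal N_t^c=0$, and otherwise both are at least $\lmin\mathcal N^c_t$. As in the proof of Theorem~\ref{thm:main}(i),
\[
H(P_T|Q_T)\le\frac{\lmax^2(\kappa-1)^2}{\lmin}\sum_c\int_0^T\E_P\Big[\frac{\1_{\mathcal N_t^c\ge1}}{\mathcal N^c_t}\Big]dt .
\]
The integrand vanishes for $t<\Delta^c$. For $t\ge\Delta^c$, construct the neurons by thinning independent Poisson processes of rate $\lmax$. A neuron whose Poisson process has no point in $]t-\Delta^c,t]$ is in the pool. Hence $\mathcal N_t^c$ dominates a $\mathrm{Bin}(N^c,p)$ variable $X$ with $p=e^{-\lmax\Delta^c}$. The integrand is then at most $\E[2/(1+X)]\le2/(N^cp)$.
\end{proof}

\end{document}
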